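\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the multivariable Bohr inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A56; Secondary: 47A12, 47A13, 47A63, 42A05}
\keywords{Bohr's inequality, Fej\'er's inequality, Fock space, noncommutative holomorphic function, numerical radius, quadrature}

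\begin{abstract}
We give a short, self-contained proof of Popescu's multivariable Bohr inequalities for:
\begin{enumerate}
\item[(i)] noncommutative polynomials, with a radius depending on the degree;
\item[(ii)] noncommutative holomorphic functions with scalar or operator coefficients;
\item[(iii)] noncommutative selfadjoint harmonic functions.
\end{enumerate}
All of them come from averaging a positive function over the unit circle or, for polynomials, over the roots of $-1$ of a suitable order. The proof uses no dilation or factorization theorem and no von Neumann inequality, and it does not assume any form of Fej\'er's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Bohr \cite{B}, in the sharp form due to M.~Riesz, Schur, and F.~Wiener, says that a power series $\sum a_kz^k$ bounded by $1$ on the unit disc satisfies
$$
\sum_{k=0}^\infty |a_k|\,3^{-k}\leq 1 .
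$$
Versions in several commuting variables appear in \cite{BK} and \cite{Ai}. Paulsen, Popescu, and Singh \cite{PPS} treated noncommuting variables, and Paulsen and Singh \cite{PS} allowed operator coefficients in one variable. Popescu \cite{Po} combined these two extensions and found a larger radius for polynomials of a given degree. The purpose of this note is to prove his inequalities by an elementary argument.

Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$. The length of a word $\alpha$ is $|\alpha|$, and the empty word is written $0$ in subscripts. For a tuple of operators $X=(X_1,\ldots,X_n)$ and $\alpha=g_{i_1}\cdots g_{i_k}$, put $X_\alpha:=X_{i_1}\cdots X_{i_k}$ and $X_0:=I$. The full Fock space $F^2(H_n)$ over $H_n:=\CC^n$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, on which the left creation operators $S=(S_1,\ldots,S_n)$ act by $S_ie_\alpha=e_{g_i\alpha}$. For a Hilbert space $\cK$, let $[B(\cK)^n]_r$ be the set of tuples $T$ with $\|\sum_i T_iT_i^*\|^{1/2}\leq r$. The numerical radius of an operator $A$ is $\omega(A):=\sup_{\|x\|=1}|\ip{Ax}{x}|$.

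We consider power series
$$
F(X)=\sum_{k=0}^\infty F_k(X),\qquad
F_k(X):=\sum_{|\alpha|=k}X_\alpha\otimes A_\alpha,\qquad A_\alpha\in B(\cH),\quad A_0=A_0^*,
$$
and abbreviate $F_k(S)$ to $F_k$. For $m=2,3,\ldots,\infty$, we write $F\in\cR_m$ in the following cases:
\begin{enumerate}
\item[(a)] $m<\infty$, $A_\alpha=0$ for $|\alpha|\geq m$, and $\re F(S)\leq I$;
\item[(b)] $m=\infty$ and, for each $\rho\in[0,1)$, the series $F(\rho S)$ converges in norm and $\re F(\rho S)\leq I$.
\end{enumerate}
A function that is holomorphic on the open noncommutative unit ball in the sense of \cite{Po}, and satisfies $\re F\leq I$ there, satisfies (b), because $\rho S$ is a point of that ball. With $[x]$ denoting the integer part of $x$, set
$$
c_{m,k}:=\cos\frac{\pi}{\left[\frac{m-1}{k}\right]+2}\quad(m<\infty),
\qquad c_{\infty,k}:=1 .
$$
Thus $c_{m,k}=0$ for $k\geq m$. Let $t_m$ be the positive solution of
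\begin{equation}\label{tm}
\sum_{k\geq1}c_{m,k}\,t^k=\frac12 .
\end{equation}
In particular, $t_\infty=\frac13$.

In Section 1, we prove that if $F\in\cR_m$ has scalar coefficients $a_\alpha$ and $a_0\geq0$, then
$$
\sum_{k\geq 0}\Bigl\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Bigr\|\leq1
\quad\text{ for }\ T\in[B(\cK)^n]_{t_m}.
$$
This is \cite[Theorems 1.1 and 1.4]{Po}. In Section 2, we obtain the operator-valued results \cite[Theorems 2.4--2.6 and 2.10]{Po}, one of them under a weaker hypothesis. They include the inequality
$$
\sum_{k\geq0}\|F_k(T)\|\leq\|A_0\|+\|I-A_0\|
\quad\text{ for }\ T\in[B(\cK)^n]_{1/3},
$$
valid when $F\in\cR_\infty$ and $A_0\geq0$. In Section 3, we deduce the inequalities for harmonic functions.

The proofs in \cite{Po} rest on the multivariable Fej\'er inequality of \cite{Po-unitary}, a companion of the Haagerup--de la Harpe inequality \cite{HD} for nilpotent operators. They also use the noncommutative von Neumann inequality, Poisson transforms, a representation theorem for positive multi-Toeplitz kernels, and Stinespring's theorem. The later treatment on polyballs \cite{Po-poly} uses Berezin transforms and again quotes an operator Fej\'er inequality. Here all these tools are replaced by Lemma \ref{average}, which is proved in a few lines. Apart from that lemma we need only textbook facts, such as that the spectral radius is at most the numerical radius.

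The ingredients of the argument are classical. Estimating coefficients by integrating a positive real part goes back to Carath\'eodory. For $n=1$, $m=\infty$, and scalar coefficients, our proof is the familiar one associated with \cite{PPS} and \cite{PS-uniform}; see \cite{Pok} for a recent use of it. Rotating all the variables at once is the usual way to handle homogeneous expansions (see \cite{Ai} and \cite{BSZ}). Quadrature formulas with positive weights are an old tool in extremal problems for trigonometric polynomials, and we claim neither this tool nor the scalar case of Lemma \ref{average} as new. Our contribution is the observation that a single average on the circle yields the noncommutative theorems, with their exact constants, for every degree and for operator coefficients.

\section{Bohr inequalities in several variables}

If $\sum_{|j|<m}\gamma_jz^j$ is nonnegative on the unit circle $\TT$, then $|\gamma_k|\leq c_{m,k}\gamma_0$. This is due to Fej\'er \cite{Fe} for $k=1$ and to Egerv\'ary and Sz\'asz \cite{ES} in general; operator-theoretic proofs are given in \cite{HD} and \cite{BC}. We begin with a direct proof, in the form we need.

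\begin{lemma}\label{average}
Let $2\leq m\leq\infty$, and let $C_j$, $|j|<m$, be operators on a Hilbert space $\cG$ such that $\sum\|C_j\|<\infty$ and
$$
P(z):=\sum_{|j|<m}z^jC_j\geq0\quad\text{ for }\ z\in\TT .
$$
Then $C_0\geq0$ and, for $1\leq k<m$ and $x,y\in\cG$,
$$
|\ip{C_kx}{y}|\leq\|C_0^{1/2}x\|\,\|C_0^{1/2}y\|,
\qquad
|\ip{C_kx}{x}|\leq c_{m,k}\ip{C_0x}{x}.
$$
\end{lemma}

\begin{proof}
Fix $k$. If $m=\infty$, let $\mu$ be normalized arc length on $\TT$. If $m<\infty$, put $L:=\left[\frac{m-1}{k}\right]+2$ and let $\mu$ be the uniform probability measure on the solutions of
$$
z^{kL}=-1 .
$$
These points form a regular $kL$-gon, so $\int z^j\,d\mu=0$ for $0<|j|<kL$. Moreover, $kL>m-1+k$. In both cases, termwise integration therefore gives
$$
C_0=\int P(z)\,d\mu\geq 0,\qquad C_k=\int\bar z^{\,k}P(z)\,d\mu .
$$
The first inequality follows by integrating
$|\ip{P(z)x}{y}|\leq\ip{P(z)x}{x}^{1/2}\ip{P(z)y}{y}^{1/2}$
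and applying the Cauchy--Schwarz inequality.

For the second, replace $P(z)$ by $P(\zeta z)$, with a suitable $\zeta\in\TT$, to arrange that $\ip{C_kx}{x}\geq0$. On the support of $\mu$ we have $\re z^k\leq c_{m,k}$. This is trivial for $m=\infty$, and for $m<\infty$ it holds because $z^k$ is an $L$th root of $-1$. Taking real parts, we get
$$
\ip{C_kx}{x}=\int(\re z^k)\,\ip{P(z)x}{x}\,d\mu\leq c_{m,k}\ip{C_0x}{x}. \qedhere
$$
\end{proof}

The grading of the Fock space carries this lemma over to $n$ variables.

\begin{proposition}\label{key}
Let $F\in\cR_m$ and $D:=I\otimes(I-A_0)$. Then $D\geq0$ and, for $k\geq1$ and $x,y\in F^2(H_n)\otimes\cH$,
\begin{align}
|\ip{F_kx}{y}|&\leq2\,\|D^{1/2}x\|\,\|D^{1/2}y\|,\label{CS}\\
\omega(F_k)&\leq2\,c_{m,k}\,\|I-A_0\|.\label{num}
\end{align}
\end{proposition}

\begin{proof}
For $z\in\TT$, the unitary $U_z(e_\alpha\otimes h):=z^{|\alpha|}e_\alpha\otimes h$ satisfies $U_zF_kU_z^*=z^kF_k$. Take $\rho=1$ if $m<\infty$, and $0<\rho<1$ otherwise. Then
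$$
0\leq 2U_z\bigl(I-\re F(\rho S)\bigr)U_z^*
=2D-\sum_{1\leq k<m}\rho^k\bigl(z^kF_k+\bar z^{\,k}F_k^*\bigr).
$$
For $m=\infty$ this series converges absolutely, since the terms of the convergent series $F(\rho'S)$, with $\rho<\rho'<1$, are bounded. Apply Lemma \ref{average} and, if $m=\infty$, let $\rho\to1$. For $k\geq m$ we have $F_k=0$, and there is nothing to prove.
\end{proof}

We record two elementary formulas, valid for any coefficients. Put $Q_k:=\sum_{|\alpha|=k}A_\alpha^*A_\alpha$. The isometries $S_\alpha$, $|\alpha|=k$, have orthogonal ranges, so
\begin{equation}\label{iso}
F_k^*F_k=I\otimes Q_k .
\end{equation}
If $T\in[B(\cK)^n]_r$, then $\sum_{|\alpha|=k}T_\alpha T_\alpha^*\leq r^{2k}I$, by induction on $k$. Since $F_k(T)$ is the product of the row $[T_\alpha\otimes I]_{|\alpha|=k}$ and the column $[I\otimes A_\alpha]_{|\alpha|=k}$, it follows that
\begin{equation}\label{row}
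\|F_k(T)\|\leq r^k\|Q_k\|^{1/2}.
\end{equation}

We can now prove the scalar theorem, for polynomials and holomorphic functions together.

\begin{theorem}\label{scalar}
Let $2\leq m\leq\infty$, and let $F\in\cR_m$ have scalar coefficients $a_\alpha$, with $a_0\geq0$. Then
$$
b_k:=\Bigl(\sum_{|\alpha|=k}|a_\alpha|^2\Bigr)^{1/2}\leq2c_{m,k}(1-a_0)
\quad\text{ for }\ k\geq1,
$$
and
$$
\sum_{k\geq0}\Bigl\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Bigr\|\leq1
\quad\text{ for }\ T\in[B(\cK)^n]_{t_m}.
$$
In particular, $\sum_\alpha|a_\alpha|r_\alpha\leq1$ whenever $r_1,\ldots,r_n\geq0$ and $\sum_i r_i^2\leq t_m^2$. The numbers $t_2,t_3,\ldots$ lie in $(0,1]$ and decrease strictly to $\frac13$.
\end{theorem}

\begin{proof}
By \eqref{iso}, $F_k$ is $b_k$ times an isometry, so its spectral radius is $b_k$. Hence $b_k\leq\omega(F_k)$, and \eqref{num} gives the first inequality. Applying \eqref{row} to the coefficients $|a_\alpha|$, we obtain
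$$
\sum_{k\geq0}\Bigl\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Bigr\|
\leq a_0+2(1-a_0)\sum_{k\geq1}c_{m,k}t_m^k=1 .
$$
The particular case is $\cK=\CC$.

It remains to consider $t_m$. For $m<\infty$, the left side $\varphi_m(t)$ of \eqref{tm} is a polynomial with nonnegative coefficients, $\varphi_m(0)=0$, and $c_{m,1}\geq\frac12$. So $t_m$ exists, is unique, and lies in $(0,1]$. Each $c_{m,k}$ is nondecreasing in $m$ and tends to $1$, and $c_{m,1}$ increases strictly. Thus $\varphi_{m+1}(t_m)>\frac12$, which gives $t_{m+1}<t_m$. Also, $\varphi_m(t)$ increases to $\frac{t}{1-t}$ for $0<t<1$. Therefore $\varphi_m(\frac13)<\frac12$ for all $m$, while for each $t\in(\frac13,1)$ we have $\varphi_m(t)>\frac12$ for large $m$. Hence $t_m\to\frac13$.
\end{proof}

We do not assert that $t_m$ is optimal for finite $m$. For the exact radius of bounded polynomials in one variable, see \cite{Fo} and \cite{Chu}.

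\section{Operator-valued Bohr inequalities in several variables}

The joint numerical radius used in \cite{Po} is
$$
w(A_\alpha^*:\ |\alpha|=k):=\omega\Bigl(\sum_{|\alpha|=k}S'_\alpha\otimes A_\alpha\Bigr),
$$
where the $S'_\alpha$ are the $n^k$ left creation operators on the full Fock space over $H_n^{\otimes k}$. We first derive the Wiener type inequalities for the coefficients.

\begin{theorem}\label{wiener}
Let $F\in\cR_m$, $\Delta:=I-A_0$, and $k\geq1$. Then:
\begin{enumerate}
\item[(i)] the operator matrix
$$
\begin{pmatrix}2\Delta&\mathbf A^*\\ \mathbf A&\operatorname{diag}(2\Delta,\ldots,2\Delta)\end{pmatrix}
$$
is positive, where $\mathbf A$ is the column with entries $A_\alpha$, $|\alpha|=k$;
\item[(ii)] $Q_k\leq4\|\Delta\|\Delta$, and hence $\|Q_k\|^{1/2}\leq2\|\Delta\|$;
\item[(iii)] $\sum_{|\alpha|=k}A_\alpha^*\Delta^{-1}A_\alpha\leq4\Delta$, if $\Delta$ is invertible;
\item[(iv)] $w(A_\alpha^*:\ |\alpha|=k)\leq2c_{m,k}\|\Delta\|$.
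\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=e_0\otimes h$ and $y=\sum_{|\alpha|=k}e_\alpha\otimes h_\alpha$. The quadratic form of the matrix in (i) at $(h,(h_\alpha))$ is
$$
2\|D^{1/2}x\|^2+2\re\ip{F_kx}{y}+2\|D^{1/2}y\|^2,
$$
which is nonnegative by \eqref{CS}.

Taking the supremum over unit vectors $y$ in \eqref{CS} gives $F_k^*F_k\leq4\|\Delta\|D$. By \eqref{iso}, this is (ii). Taking $y=D^{-1}F_kx$ instead gives $F_k^*D^{-1}F_k\leq4D$, which is (iii).

Finally, the Fock space over $H_n^{\otimes k}$ is the closed span of the vectors $e_\beta$ with $|\beta|$ divisible by $k$. On this subspace, $S_\alpha$ restricts to $S'_\alpha$ when $|\alpha|=k$. So $w(A_\alpha^*:\ |\alpha|=k)\leq\omega(F_k)$, and (iv) follows from \eqref{num}.
\end{proof}

Summing over $k$ gives the operator-valued Bohr inequalities.

\begin{theorem}\label{bohr}
Let $F\in\cR_m$ and $A_0\geq0$. Then:
\begin{enumerate}
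\item[(i)] for $0\leq r\leq\frac13$ and $T\in[B(\cK)^n]_r$,
$$
\sum_{k\geq0}\|F_k(T)\|\leq\sum_{k\geq0}r^k\|Q_k\|^{1/2}\leq\|A_0\|+\|I-A_0\|;
$$
\item[(ii)] for $0\leq r\leq t_m$,
$$
\sum_{k\geq0}r^kw(A_\alpha^*:\ |\alpha|=k)\leq\|A_0\|+\|I-A_0\|;
$$
\item[(iii)] $Q_k\leq4(I-A_0)$ for $k\geq1$ and, for $0\leq r<1$ and $s:=\frac r{1-r}$,
$$
\sum_{k\geq0}r^kQ_k^{1/2}\leq
\begin{cases}(1+s^2)I&\text{ if } r\leq\frac12,\\ 2sI&\text{ if } r>\frac12;\end{cases}
$$
\item[(iv)] if $\|A_0\|<1$, then, with $r$ and $s$ as in {\rm(iii)},
$$
A_0+\sum_{k\geq1}r^k\sum_{|\alpha|=k}A_\alpha^*(I-A_0)^{-1}A_\alpha\leq\max\{1,4s\}\,I .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{row}, Theorem \ref{wiener}(ii), and $2\sum_{k\geq1}3^{-k}=1$. Part (ii) follows from Theorem \ref{wiener}(iv), equation \eqref{tm}, and $w(A_0^*)\leq\|A_0\|$.

Since $0\leq\Delta\leq I$, we have $Q_k\leq4\Delta$, and so $Q_k^{1/2}\leq2\Delta^{1/2}$. The sum in (iii) is thus at most $I-\Delta+2s\Delta^{1/2}$. The stated bound is the maximum of $1-u^2+2su$ over $0\leq u\leq1$. By Theorem \ref{wiener}(iii), the sum in (iv) is at most $I-\Delta+4s\Delta\leq\max\{1,4s\}I$.
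\end{proof}

The next theorem contains \cite[Theorems 2.4(ii) and 2.5(i)]{Po}. There, $d_k$ is the larger quantity $\|\sum_{|\alpha|=k}Y_{(\alpha)}^*Y_{(\alpha)}\|^{1/2}$.

\begin{theorem}\label{tensor}
Let $F\in\cR_m$ and $A_0\geq0$. Let $Y_{(\alpha)}\in B(\cK)$, $\alpha\in\FF_n^+$, and put $d_k:=\max_{|\alpha|=k}\|Y_{(\alpha)}\|$. If $d_0\leq1$ and $\sum_{k\geq1}d_k\leq\frac12$, then
$$
\Bigl\|\sum_{k\geq0}\sum_{|\alpha|=k}S_\alpha\otimes A_\alpha\otimes Y_{(\alpha)}\Bigr\|\leq1,
$$
and the series converges in norm. In particular, $\|F(S_1\otimes Y_1,\ldots,S_n\otimes Y_n)\|\leq1$ if $\|Y_i\|\leq\frac13$ for each $i$.
\end{theorem}

\begin{proof}
The series with coefficients $A_\alpha\otimes I_\cK$ is again in $\cR_m$; let $F_k$ and $D$ now refer to it. Put
$$
W_k:=\sum_{|\alpha|=k}S_\alpha S_\alpha^*\otimes I_\cH\otimes Y_{(\alpha)} .
$$
The projections $S_\alpha S_\alpha^*$ are mutually orthogonal, so $\|W_k\|\leq d_k$. Moreover, $W_k$ commutes with $D$, and the $k$th term of our series is $W_kF_k$. For $k\geq1$, inequality \eqref{CS}, applied to $x$ and $W_k^*y$, gives
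$$
|\ip{W_kF_kx}{y}|\leq2d_k\|D^{1/2}x\|\,\|D^{1/2}y\| .
$$
Hence the series converges in norm. Its term of order zero is $(I-D)^{1/2}W_0(I-D)^{1/2}$. The sum $Z$ of the series therefore satisfies
$$
|\ip{Zx}{y}|\leq\|(I-D)^{1/2}x\|\,\|(I-D)^{1/2}y\|+\|D^{1/2}x\|\,\|D^{1/2}y\|\leq\|x\|\,\|y\|,
$$
by the Cauchy--Schwarz inequality in $\CC^2$. For the last assertion, take $Y_{(\alpha)}:=Y_\alpha$, so that $d_k\leq3^{-k}$.
\end{proof}

These theorems also apply to the noncommutative analytic Toeplitz algebra $F_n^\infty$, the weakly closed unital algebra generated by $S_1,\ldots,S_n$. Let $G\in F_n^\infty\bar\otimes B(\cH)$ have Fourier series $F$, with $A_0=A_0^*$, and assume that $\re G\leq I$. The operators $F_k$ are the Fourier coefficients of the function $z\mapsto U_zGU_z^*$, whose negative coefficients vanish. So $\|F_k\|\leq\|G\|$, and $F(\rho S)$ is the average of this function against the Poisson kernel of the disc at $\rho$. Thus $F\in\cR_\infty$.

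\section{Operator-valued Bohr inequalities for harmonic functions}

For a family $A=\{A_\alpha\}_{|\alpha|<m}$ in $B(\cH)$ with $A_0=A_0^*$, put
$$
H_A(X):=I\otimes A_0+2\re\sum_{1\leq k<m}\sum_{|\alpha|=k}X_\alpha\otimes A_\alpha .
$$
An inequality between such functions is required to hold at $X=S$ if $m<\infty$. If $m=\infty$, it is required to hold at $X=\rho S$ for all $\rho\in[0,1)$, with the series norm convergent. The following is \cite[Theorems 3.1 and 3.2]{Po}.

\begin{theorem}\label{harmonic}
Let $H_A\leq H_B$ and $E_\alpha:=B_\alpha-A_\alpha$. Then, for $1\leq k<m$,
$$
\sum_{|\alpha|=k}E_\alpha^*E_\alpha\leq\|E_0\|E_0,
\qquad
w(E_\alpha^*:\ |\alpha|=k)\leq c_{m,k}\|E_0\| .
$$
Consequently,
$$
\sum_{1\leq k<m}r^kN_k(A)\leq\frac12\|B_0-A_0\|+\sum_{1\leq k<m}r^kN_k(B)
$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $N_k(A):=\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\|^{1/2}$ and $0\leq r\leq\frac13$;
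\item[(ii)] $N_k(A):=w(A_\alpha^*:\ |\alpha|=k)$ and $0\leq r\leq t_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ have constant coefficient $I-\frac12E_0$ and remaining coefficients $-E_\alpha$. Then $2(I-\re F)=H_B-H_A$, so $F\in\cR_m$. Parts (ii) and (iv) of Theorem \ref{wiener} give the first two inequalities. In both cases it follows that $\sum_{1\leq k<m}r^kN_k(E)\leq\frac12\|E_0\|$, and $N_k(A)\leq N_k(E)+N_k(B)$ by the triangle inequality.
\end{proof}

We close with the scalar inequalities of \cite[Theorems 1.8 and 1.10]{Po}, which correspond to $\lambda=1$ and $\lambda=2$ below.

\begin{corollary}
Let $H=H_a$ have scalar coefficients, with $-I\leq H\leq I$. Then
$$
\Bigl(\sum_{|\alpha|=k}|a_\alpha|^2\Bigr)^{1/2}\leq c_{m,k}(1-|a_0|)
\quad\text{ for }\ 1\leq k<m .
$$
If $\lambda,r\geq0$ and $\lambda\sum_{k\geq1}c_{m,k}r^k\leq1$, then
$$
|a_0|+\lambda\sum_{1\leq k<m}\Bigl\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Bigr\|\leq1
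\quad\text{ for }\ T\in[B(\cK)^n]_r .
$$
\end{corollary}

\begin{proof}
Replacing $H$ by $-H$ if necessary, assume that $a_0\geq0$. The series with constant coefficient $\frac12(1+a_0)$ and remaining coefficients $a_\alpha$ has real part $\frac12(I+H)\leq I$. Theorem \ref{scalar} gives the first inequality, and the second follows from \eqref{row}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} L.~Aizenberg, \emph{Multidimensional analogues of Bohr's theorem on power series}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1147--1155.

\bibitem{BC} C.~Badea and G.~Cassier, \emph{Constrained von Neumann inequalities}, Adv. Math. \textbf{166} (2002), 260--297.

\bibitem{BK} H.~P.~Boas and D.~Khavinson, \emph{Bohr's power series theorem in several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{B} H.~Bohr, \emph{A theorem concerning power series}, Proc. London Math. Soc. (2) \textbf{13} (1914), 1--5.

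\bibitem{BSZ} O.~F.~Brevig, K.~Seip, and I.~Zlotnikov, \emph{Bohr sets for multiplier algebras of complete Pick spaces}, arXiv:2609.26395.

\bibitem{Chu} C.~Chu, \emph{Asymptotic Bohr radius for the polynomials in one complex variable}, arXiv:1403.6513.

\bibitem{ES} E.~Egerv\'ary and O.~Sz\'asz, \emph{Einige Extremalprobleme im Bereiche der trigonometrischen Polynome}, Math. Z. \textbf{27} (1928), 641--652.

\bibitem{Fe} L.~Fej\'er, \emph{\"Uber trigonometrische Polynome}, J. Reine Angew. Math. \textbf{146} (1916), 53--82.

\bibitem{Fo} R.~Fournier, \emph{Asymptotics of the Bohr radius for polynomials of fixed degree}, J. Math. Anal. Appl. \textbf{338} (2008), 1100--1107.

\bibitem{HD} U.~Haagerup and P.~de la Harpe, \emph{The numerical radius of a nilpotent operator on a Hilbert space}, Proc. Amer. Math. Soc. \textbf{115} (1992), 371--379.

\bibitem{PPS} V.~I.~Paulsen, G.~Popescu, and D.~Singh, \emph{On Bohr's inequality}, Proc. London Math. Soc. (3) \textbf{85} (2002), 493--512.

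\bibitem{PS-uniform} V.~I.~Paulsen and D.~Singh, \emph{Bohr's inequality for uniform algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3577--3579.

\bibitem{PS} V.~I.~Paulsen and D.~Singh, \emph{Extensions of Bohr's inequality}, Bull. London Math. Soc. \textbf{38} (2006), 991--999.

\bibitem{Pok} S.~Pokhriyal, \emph{Bohr's inequality for subdiagonal algebras}, arXiv:2612.25008.

\bibitem{Po} G.~Popescu, \emph{Multivariable Bohr inequalities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5283--5317. Theorem numbers refer to arXiv:math/0507156.

\bibitem{Po-unitary} G.~Popescu, \emph{Unitary invariants in multivariable operator theory}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~941; arXiv:math/0410492.

\bibitem{Po-poly} G.~Popescu, \emph{Bohr inequalities for free holomorphic functions on polyballs}, Adv. Math. \textbf{347} (2019), 1002--1053; arXiv:1709.01375.

\end{thebibliography}

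\end{document}
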